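\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\A}{{\bf A}}\newcommand{\B}{{\bf B}}\newcommand{\bC}{{\bf C}}
\newcommand{\bG}{{\bf G}}\newcommand{\bH}{{\bf H}}\newcommand{\bP}{{\bf P}}
\newcommand{\K}{{\bf K}}\newcommand{\X}{{\bf X}}\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}\newcommand{\h}{{\bf h}}\newcommand{\bU}{{\bf U}}
\newcommand{\J}{{\cal J}}\newcommand{\M}{{\cal M}}

\begin{document}

\begin{center}
{\Large\bf A Universal Flavour Basis for the MSSM}\\[2mm]
{\Large\bf and its Obstruction beyond Three Generations}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip\centerline{\bf ABSTRACT}\noindent
We construct nine explicit polynomials in the quark Yukawa couplings that form a basis for the soft squark mass matrices whenever the couplings leave no quark flavour symmetry other than baryon number. No covariant basis can be complete under a weaker condition. In particular, the Jarlskog determinant may vanish, and no further condition on masses or mixing angles is needed. The determinant of the flavour metric is obtained in closed form. We then prove that such a universal basis exists only for $N\le3$ generations, even if arbitrary continuous functions of the couplings are admitted. The smallest number of covariants that span the $N^2$-dimensional flavour space for all couplings without residual symmetry is $4$ for $N=2$, $9$ for $N=3$, at least $19$ for $N=4$, and $2N^2-{\cal O}(N\log N)$ at large $N$.

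\section{Introduction}

The soft supersymmetry-breaking sector of the MSSM contains many flavour parameters, which are tightly constrained by data. The hypothesis of minimal flavour violation (MFV)~\cite{MFV} relates them to the Yukawa matrices $\h_{u,d}$. To measure how far a general soft sector departs from MFV, one expands it in matrices built covariantly from the Yukawa couplings. The coefficients are flavour invariants, and they exist and are unique for every soft sector precisely when these matrices form a basis.

Ellis, Hodgkinson, Lee and Pilaftsis~\cite{EHLP} formulated this programme geometrically. With $\A=\h_u^\dagger\h_u$ and $\B=\h_d^\dagger\h_d$, they chose, up to normalization, the matrices
\begin{equation}\label{old}
{\bf 1},\quad \A,\quad \B,\quad \A^2,\quad \B^2,\quad \{\A,\B\},\quad i[\A,\B],\quad \A\B\A,\quad \B\A\B\,,
\end{equation}
and found that their trace metric is non-degenerate if and only if the Jarlskog determinant~\cite{Jarlskog}
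\begin{equation}
\J\ =\ \det\big(i[\A,\B]\big)
\end{equation}
is non-zero. For real couplings, the set (\ref{old}) spans at most seven of the nine dimensions. Scenarios in which the tree-level or the threshold-corrected couplings are real therefore had to be treated separately in~\cite{EHLP}.

Several related results are known. The determinant of a set equivalent to (\ref{old}) is given by a formula of Aslaksen and Sletsj{\o}e, corrected by Capel and Jia~\cite{AS}, and contains the factor $\J^2$. The Cayley--Hamilton method~\cite{CNS,MS} reduces the general MFV series to seventeen terms, which are necessarily linearly dependent. Mercolli and Smith~\cite{MS} select nine of these. In our notation they are combinations of $\A^j$ and $\A^j\B\A^k$, so they are incomplete whenever an off-diagonal entry of $\B$ vanishes in an eigenbasis of $\A$. The Hilbert-series and saturation results of~\cite{Grinstein} determine the number of independent covariants for generic couplings. Minimal sets of CP-odd invariants have been studied at $\J=0$, including degenerate spectra and texture zeros, and larger sets at $\J\ne0$~\cite{BGGR}. To our knowledge, it has not been determined whether a single basis can be complete wherever flavour symmetry permits. We call such a basis {\it universal}.

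Here we answer this question for every number $N$ of generations. For $N=3$ we give an explicit polynomial universal basis. For $N\ge4$ we show that none exists, and we determine to leading order in $N$ how many covariants are then required. The problem concerns the triviality of a real vector bundle. The analogous holomorphic bundle is known to be non-trivial as a bundle of algebras for all $N\ge3$~\cite{GMS}, but this does not decide the existence of a linear basis.

Section~2 constructs the three-generation basis and proves its completeness. Section~3 treats $N$ generations, and Section~4 contains our conclusions. Three polynomial identities used in Section~2 are derived in the Appendix.

\section{The Universal Flavour Geometry of the MSSM}

We first identify the couplings at which every covariant basis must fail. We then construct a basis that fails nowhere else.

\subsection{The Limit Set by Flavour Symmetry}\label{sec:limit}

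Flavour rotations act as $\h_{u,d}\to\bU_{U,D}^\dagger\h_{u,d}\bU_Q$. A {\it covariant} for the left-handed squark mass matrix $\widetilde{\bf M}^2_Q$ is a Hermitian matrix function of $\h_{u,d}$ that transforms as ${\bf F}\to\bU_Q^\dagger{\bf F}\bU_Q$.

We call the couplings {\it irreducible} if $\A$ and $\B$ have no common invariant subspace apart from zero and the whole space. By Schur's lemma, only multiples of ${\bf 1}$ then commute with both. Orthogonal complements of invariant subspaces are invariant, so for three generations irreducibility means that
\begin{equation}\label{irr}
\mbox{$\A$ and $\B$ have no common eigenvector.}
\end{equation}
For non-degenerate masses, this says that no element of the CKM matrix has modulus one. It can also hold for degenerate masses: take $\A={\rm diag}(1,1,2)$, with $B_{12}=0$, $B_{11}\ne B_{22}$ and $B_{13}B_{23}\ne0$.

Suppose instead that ${\bf\Pi}\neq0,{\bf 1}$ projects orthogonally on a common invariant subspace. Write $\h_u={\bf W}_u\A^{1/2}$ and $\h_d={\bf W}_d\B^{1/2}$ with ${\bf W}_{u,d}$ unitary. The rotation
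\begin{equation}\label{refl}
\bU_Q={\bf 1}-2{\bf\Pi}\,,\qquad \bU_{U,D}={\bf W}_{u,d}\,\bU_Q\,{\bf W}_{u,d}^\dagger
\end{equation}
leaves both Yukawa matrices unchanged. Every covariant then commutes with ${\bf\Pi}$, so no set of covariants is complete. Irreducibility is therefore necessary.

\subsection{The Basis and its Metric}

It is useful to combine $\A$ and $\B$ into the single complex matrix $\Z=\A+i\B$. The Hermitian components of ${\bf 1}$, $\Z$ and $\Z^2$ are
\begin{equation}
\bP_0={\bf 1},\quad\bP_1=\A,\quad\bP_2=\B,\quad\bP_3=\A^2-\B^2,\quad\bP_4=\A\B+\B\A\,.
\end{equation}
We also introduce the Hermitian commutators
\begin{equation}
\bC_0=i[\A,\B],\quad \bC_1=i[\A^2,\B],\quad \bC_2=i[\A,\B^2],\quad \bC_3=i[\bP_3,\bP_4]\,,
\end{equation}
where commutators and anticommutators carry no factor $1/2$. Equivalently,
\begin{equation}\label{KC}
\begin{aligned}
{}[\Z,\Z^\dagger]&=-2\bC_0\,,&\qquad [\Z^2,\Z^\dagger]&=-2(\bC_1+i\bC_2)\,,\\
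[\Z,\Z^{\dagger2}]&=-2(\bC_1-i\bC_2)\,,& [\Z^2,\Z^{\dagger2}]&=-2\bC_3\,.
\end{aligned}
\end{equation}
By cyclicity of the trace, each of these is orthogonal to all powers of $\Z$ and of $\Z^\dagger$. Hence
\begin{equation}\label{orth}
\Tr(\bP_I\bC_a)=0\qquad(I=0,\dots,4;\ a=0,\dots,3)\,.
\end{equation}
From the commutators we form the matrix
\begin{equation}
\bG\ =\ \bC_1^2+\bC_2^2-\tfrac12\{\bC_0,\bC_3\}
\end{equation}
and the four real invariants
\begin{equation}
\begin{aligned}
t_0&={\rm Im}\,\Tr(\bC_1\bC_2\bC_3)\,,&\qquad t_1&=-{\rm Im}\,\Tr(\bC_0\bC_2\bC_3)\,,\\
t_2&={\rm Im}\,\Tr(\bC_0\bC_1\bC_3)\,,& t_3&=-{\rm Im}\,\Tr(\bC_0\bC_1\bC_2)\,.
\end{aligned}
\end{equation}
Our basis is
\begin{equation}\label{basis}
\boxed{\ \begin{aligned}
\bH_I&=\bP_I\quad(I=0,\dots,4)\,,\qquad \bH_5=\bG\,,\\
\bH_6&=t_0\bC_1-t_1\bC_0+t_2\bC_3-t_3\bC_2\,,\\
\bH_7&=t_0\bC_2-t_2\bC_0+t_3\bC_1-t_1\bC_3\,,\\
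\bH_8&=t_0\bC_3-t_3\bC_0+t_1\bC_2-t_2\bC_1\,.
\end{aligned}\ }
\end{equation}
As in~\cite{EHLP}, the flavour metric is $g_{IJ}=\Tr(\bH_I\bH_J)$. We set
\begin{equation}
\Gamma=\det\big(\Tr\bP_I\bP_J\big)_{I,J=0}^4\,,\qquad T=t_0^2+t_1^2+t_2^2+t_3^2\,.
\end{equation}
Our first main result is the following. {\it For all Hermitian $3\times3$ matrices $\A$ and $\B$,
\begin{equation}\label{detg}
\det(g_{IJ})\ =\ \Gamma^2\,T^4\,,
\end{equation}
and this is non-zero if and only if (\ref{irr}) holds. Thus (\ref{basis}) is a universal basis.}

The proof uses three polynomial identities, which are derived in the Appendix:
\begin{align}
\det(\bP_0,\dots,\bP_4,\bC_0,\dots,\bC_3)&=\J\,\Gamma\,,\label{id1}\\
t_0\bC_0+t_1\bC_1+t_2\bC_2+t_3\bC_3&=\J\,\bG\,,\label{id2}\\
\Tr(\bG\,\bC_0)&=-\tfrac12\,\J\,\big(3\,\Tr\Z\Z^\dagger-|\Tr\Z|^2\big)\,.\label{id3}
\end{align}
The determinant in (\ref{id1}) is that of the components in a fixed, suitably oriented, orthonormal basis of the Hermitian matrices.

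These identities explain the construction. By (\ref{id1}), the set $\{\bP_I,\bC_a\}$ degenerates at $\J=0$. Equation (\ref{id2}) identifies the combination that vanishes there, and shows that the factor $\J$ can be divided out. It remains to complete the vector $(t_0,\dots,t_3)$ to a basis of $\mathbb R^4$ without creating new singularities. The classical quaternionic parallelization of the three-sphere does this.

To derive (\ref{detg}), let $\J\ne0$. By (\ref{id2}),
\begin{equation}
\begin{pmatrix}\J\bH_5\\ \bH_6\\ \bH_7\\ \bH_8\end{pmatrix}=
\begin{pmatrix}t_0&t_1&t_2&t_3\\-t_1&t_0&-t_3&t_2\\-t_2&t_3&t_0&-t_1\\-t_3&-t_2&t_1&t_0\end{pmatrix}
\begin{pmatrix}\bC_0\\ \bC_1\\ \bC_2\\ \bC_3\end{pmatrix}.
\end{equation}
The rows of the square matrix are orthogonal, each with squared length $T$, and its determinant is $T^2$. With (\ref{id1}) this gives $\det(\bH_0,\dots,\bH_8)=\Gamma T^2$. Both sides are polynomials, so the equality extends to $\J=0$. Squaring it gives (\ref{detg}).

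\subsection{Completeness}

In view of Section~\ref{sec:limit}, it remains to show that (\ref{irr}) implies $\Gamma>0$ and $T>0$.

\paragraph{Positivity of $\Gamma$.}
A real relation $\sum_Ic_I\bP_I=0$ states that
\begin{equation}
f(\Z)=c_0{\bf 1}+(c_1-ic_2)\Z+(c_3-ic_4)\Z^2
\end{equation}
is anti-Hermitian. Since $f(\Z)$ commutes with $\Z$, it then also commutes with $\Z^\dagger$, and so it is a multiple of ${\bf 1}$. Suppose that $c_1,\dots,c_4$ are not all zero. Then $(\Z-\lambda)(\Z-\lambda')=0$ for some $\lambda,\lambda'$, and one factor, say $\Z-\lambda$, has rank at most one. The kernels of $\Z-\lambda$ and of its adjoint both have dimension at least two, so they share a non-zero vector. This is a common eigenvector of $\A$ and $\B$, contrary to (\ref{irr}). Hence the $\bP_I$ are independent and $\Gamma>0$.

\paragraph{Positivity of $T$ for $\J\ne0$.}
Since $\Z$ is not a multiple of ${\bf 1}$, the bracket in (\ref{id3}) is positive by the Cauchy--Schwarz inequality. Thus $\bG\ne0$, and (\ref{id2}) shows that some $t_a$ is non-zero.

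\paragraph{Positivity of $T$ for $\J=0$.}
We first recall why $\A$ and $\B$ may be taken real. Let $\A$ be diagonal. If its eigenvalues are distinct, $\J=0$ means that ${\rm Im}(B_{12}B_{23}B_{31})=0$, and a rephasing makes $\B$ real. If two eigenvalues coincide, a rotation in their plane removes one off-diagonal entry of $\B$, and a rephasing again suffices.

The $\bC_a$ now lie in the three-dimensional space of imaginary antisymmetric matrices. On this space ${\rm Im}\,\Tr(\bC\,\bC'\bC'')$ is a volume form: it is alternating, and it equals $1$ on the three spin-one generators. If $T=0$, the $\bC_a$ therefore span at most two dimensions. The $9\times9$ matrix in (\ref{id1}) then has rank at most seven, so all first derivatives of its determinant with respect to $\A$ and $\B$ vanish. Since $\J=0$ and $\Gamma>0$, all first derivatives of $\J$ vanish.

On the other hand, $\bC_0$ is traceless, so $\J=\frac13\Tr\bC_0^3$ and
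\begin{equation}
d\J\ =\ i\,\Tr\big(d\A\,[\B,\bC_0^2]\big)+i\,\Tr\big(d\B\,[\bC_0^2,\A]\big)\,.
\end{equation}
It follows that $\bC_0^2$ commutes with $\A$ and $\B$, and is a multiple of ${\bf 1}$. Its determinant is $\J^2=0$, so $\bC_0=0$. But then $\A$ and $\B$ commute, contrary to (\ref{irr}). This completes the proof.

\subsection{Decomposition of the Soft Sector}

For all irreducible couplings we now have the unique expansion
\begin{equation}
\widetilde{\bf M}^2_Q=\sum_{I=0}^8\widetilde m_Q^{2,I}\,\bH_I\,,\qquad
\widetilde m_Q^{2,I}=\sum_{J=0}^8(g^{-1})^{IJ}\,\Tr\big(\bH_J\widetilde{\bf M}^2_Q\big)\,.
\end{equation}
The coefficients are rational in the couplings and have no pole at any irreducible point. Under $\h_{u,d}\to\h_{u,d}^*$ we have $\bC_a\to-\bC_a^*$ and $t_a\to t_a$. Hence $\bH_0,\dots,\bH_5$ are CP-even and $\bH_6,\bH_7,\bH_8$ are CP-odd. For real couplings, the last three coefficients describe exactly the imaginary part of $\widetilde{\bf M}^2_Q$.

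For the right-handed up squarks we evaluate the polynomials (\ref{basis}) on a different pair of matrices, and for the trilinear couplings we proceed as in~\cite{EHLP}:
\begin{equation}\label{UD}
\widetilde{\bf M}^2_U=\sum_{I=0}^8\widetilde m_U^{2,I}\,\bH_I\big(\h_u\h_u^\dagger,\ \h_u\B\h_u^\dagger\big)\,,\qquad
{\bf a}_u=\sum_{I=0}^8a_u^I\,\h_u\bH_I(\A,\B)\,,
\end{equation}
with complex $a_u^I$. Both sets are bases if (\ref{irr}) holds and $\det\h_u\neq0$. For ${\bf a}_u$ this is immediate. For $\widetilde{\bf M}^2_U$, the pair in (\ref{UD}) is unitarily equivalent to $(\A,\A^{1/2}\B\A^{1/2})$. For invertible $\A$, this has the same common eigenvectors as $(\A,\B)$.

These conditions are again necessary for any covariant basis. If (\ref{irr}) fails, every covariant is invariant under (\ref{refl}). If $\det\h_u=0$, every covariant is invariant under the reflection $\bU_U$ of a null vector of $\h_u^\dagger$.

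The down sector follows from $u\leftrightarrow d$. If neutrino Yukawa couplings are present, the slepton sector follows from $(\h_u,\h_d)\to(\h_\nu,\h_e)$.

Finally, the renormalization-group equations are flavour covariant. By uniqueness of their solutions, a rotation that fixes the Yukawa couplings at one scale fixes them along the whole trajectory. Between thresholds, completeness therefore needs to be checked at only one scale.

\section{Flavour Geometry with $N$ Generations}

Let $\nu(N)$ be the smallest number of covariants, continuous on the set of irreducible $N\times N$ couplings, that span the Hermitian matrices at every point of this set. A universal basis exists precisely when $\nu(N)=N^2$. The matrices ${\bf 1},\A,\B,i[\A,\B]$ show that $\nu(2)=4$, and Section~2 shows that $\nu(3)=9$.

Let $s(j)$ be the number of ones in the binary expansion of $j$, and set
\begin{equation}
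\sigma_N=\sum_{i=0}^{N-1}s\big(\lfloor i/2\rfloor\big)\,.
\end{equation}
Our second main result is the following. {\it For all $N\ge3$,
\begin{equation}\label{bounds}
N^2+(N-1)(N-2)-2\sigma_N\ \le\ \nu(N)\ \le\ 2N^2-1\,,
\end{equation}
and the upper bound holds with polynomial covariants.}

For $N=3,4,5,6$ the lower bound is $9,18,31,48$. On passing from $N$ to $N+1$, its excess over $N^2$ changes by $2(N-1)-2s(\lfloor N/2\rfloor)>0$. Hence {\it no universal basis exists for any $N\ge4$}. Moreover, each binary digit equals one for at most half of the integers $0,\dots,N-1$, so $2\sigma_N\le N(\lceil\log_2N\rceil-1)$. Therefore
\begin{equation}
2N^2-N\log_2N-3N+2\ \le\ \nu(N)\ \le\ 2N^2-1\,.
\end{equation}

We obtain the lower bound by restricting the covariants to a compact family of couplings. On this family we apply the integrality method that Atiyah and Hirzebruch, and Mayer, developed for embeddings and immersions~\cite{AH}.

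\subsection{A Compact Family of Irreducible Couplings}

Write $N=m+2l$ with $m\in\{1,2\}$. Divide the generations into a block $0$ of size $m$ and blocks $1,\dots,l$ of size two. Take $\A={\rm diag}(1,\dots,N)$. Let the diagonal entries of $\B$ equal $N$, and let its off-diagonal entries within each block equal $1$. For $j\geq1$, the entries with row in block $j$ and column in an earlier block form a vector
\begin{equation}
z_j\in\mathbb C^{d_j}\,,\qquad d_j=2m+4(j-1)\,,
\end{equation}
which we let range over the unit sphere. The matrix $\B$ is diagonally dominant and hence positive, so we may take $\h_u=\A^{1/2}$ and $\h_d=\B^{1/2}$. These couplings are irreducible, because the invariant subspaces of $\A$ are coordinate subspaces and the non-zero entries of $\B$ connect all generations.

Rephasing block $j$ by $e^{i\theta_j}$, with $\theta_0=0$, defines a free action of $U(1)^l$ on this family. Let $\M$ be the quotient and let $L_j$ be the line bundle on $\M$ associated with the character $e^{i\theta_j}$. The vector $z_j$ is a nowhere-vanishing section of $L_j\otimes V_j$, where
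\begin{equation}
V_j=\mathbb C^{2m}\oplus\bigoplus_{1\le i<j}\big(L_i^{-1}\big)^{\oplus4}\,.
\end{equation}
Thus $\M$ is a tower of projective bundles. Its $j$-th stage is the bundle of lines in $V_j$, with tautological line $L_j^{-1}$. It is a compact complex manifold of complex dimension
\begin{equation}\label{dim}
n=\sum_{j=1}^l(d_j-1)=l\,(N+m-3)=\tfrac12(N-1)(N-2)\,.
\end{equation}
The Euler sequences of the stages give an isomorphism of smooth complex bundles
\begin{equation}\label{euler}
{\cal E}\ \equiv\ \bigoplus_{j=1}^lL_j\otimes V_j\ \cong\ T\M\oplus\mathbb C^l\,.
\end{equation}

The entries of any covariant transform under the rephasings like those of $\B$. A covariant is therefore a section of the real bundle ${\cal E}_{\mathbb R}\oplus\mathbb R^{m^2+4l}$, which has rank $N^2$. If $N^2+k$ covariants span at every point, they define a surjection onto this bundle from the trivial bundle of rank $N^2+k$. Its kernel ${\cal N}$ is a real bundle of rank $k$, and
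\begin{equation}\label{stable}
{\cal N}\oplus{\cal E}_{\mathbb R}\oplus\mathbb R^{m^2+4l}\ \cong\ \mathbb R^{N^2+k}\,.
\end{equation}

The obstruction is easiest to see for $N=4$, where $\M=\mathbb{CP}^3$. With $x=c_1(L_1)$, Eq.~(\ref{stable}) gives the Pontryagin class $p_1({\cal N})=-4x^2$. For an oriented bundle of rank at most two, $p_1$ is zero or the square of the Euler class, and so is a non-negative multiple of $x^2$. Hence $k\ge3$ and $\nu(4)\ge19$, which is slightly stronger than (\ref{bounds}).

\subsection{An Integrality Condition}

Let $x_j=c_1(L_j)$, and let $\alpha$ run over the Chern roots of ${\cal E}$. By (\ref{euler}), the Todd class is ${\rm Td}(\M)=\prod_\alpha\alpha/(1-e^{-\alpha})$. We define the polynomial
\begin{equation}
\chi(\mu)=\int_\M e^{\mu\cdot x}\,{\rm Td}(\M)\,,\qquad\mu=(\mu_1,\dots,\mu_l)\,.
\end{equation}
We use two standard facts~\cite{LM}.
\begin{itemize}
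\item[(i)] For every topological complex vector bundle ${\cal W}$ on $\M$, the number $\int_\M{\rm ch}({\cal W})\,{\rm Td}(\M)$ is an integer.
\item[(ii)] Let an oriented real bundle of rank $k$ have total Pontryagin class $\prod_r(1+y_r^2)$, and let its class $w_2$ be the reduction of an integral class $c$. Then it has a complex spinor bundle ${\cal S}$ with ${\rm ch}({\cal S})=2^{\lfloor k/2\rfloor}e^{c/2}\prod_r\cosh(y_r/2)$.
\end{itemize}
By (\ref{stable}), ${\cal N}$ is orientable and we may take $c=c_1({\cal E})$. The class $\prod_r\cosh(y_r/2)$ is multiplicative under direct sums and equals one for trivial bundles. Hence the spinor bundle of ${\cal N}$ satisfies
\begin{equation}
{\rm ch}({\cal S})=2^{\lfloor k/2\rfloor}\prod_\alpha\frac{e^{\alpha/2}}{\cosh(\alpha/2)}\,,\qquad
{\rm ch}({\cal S})\,{\rm Td}(\M)=2^{\lfloor k/2\rfloor}\prod_\alpha\frac{2\alpha}{1-e^{-2\alpha}}\,.
\end{equation}
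Now apply (i) to ${\cal W}={\cal S}\otimes\bigotimes_jL_j^{2\mu_j}$, with all $2\mu_j$ integers. Apart from the factor $2^{\lfloor k/2\rfloor}$, the integrand is that of $\chi(\mu)$ with every class of degree two doubled. We conclude that
\begin{equation}\label{integ}
2^{\,n+\lfloor k/2\rfloor}\,\chi(\mu)\in\mathbb Z\qquad\mbox{for all}\quad\mu\in\big(\tfrac12\mathbb Z\big)^l\,.
\end{equation}

\subsection{The Lower Bound}

For integers $\mu_j\ge0$, the Riemann--Roch theorem identifies $\chi(\mu)$ with the holomorphic Euler characteristic of $\bigotimes_jL_j^{\mu_j}$. For $r\geq0$, the direct image of $L_j^r$ under the $j$-th projection is ${\rm Sym}^rV_j^*$, and the higher direct images vanish. Only non-negative powers of the earlier $L_i$ appear, so this step can be repeated down the tower. The result is that $\chi(\mu)$ is the coefficient of $w_1^{\mu_1}\cdots w_l^{\mu_l}$ in
\begin{equation}\label{gen}
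\prod_{j=1}^l(1-w_j)^{-b}\prod_{1\le i<j\le l}(1-w_j/w_i)^{-c}\,,
\end{equation}
with $b=2m$ and $c=4$, expanded in powers of $w_j$ and $w_j/w_i$.

The Morris identity, in Zeilberger's form~\cite{Morris}, evaluates such coefficients. It states that, for positive integers $a,b,c$ and $\mu_j=a-1+c\,(l-j)$, the coefficient in (\ref{gen}) is
\begin{equation}
\prod_{j=0}^{l-1}\frac{\Gamma\big(a+b-1+(l-1+j)\frac c2\big)\;\Gamma\big(1+\frac c2\big)}
{\Gamma\big(a+j\frac c2\big)\;\Gamma\big(b+j\frac c2\big)\;\Gamma\big(1+(j+1)\frac c2\big)}\,,
\end{equation}
where $\Gamma(\cdot)$ here denotes Euler's function. In our case, with $(y)_r=y(y+1)\cdots(y+r-1)$,
\begin{equation}\label{chi}
\chi(\mu)\Big|_{\mu_j=a-1+4(l-j)}\ =\ \prod_{j=1}^l\frac{2\,(a+2j-2)_{N+m-3}}{(2m+2j-3)!\;(2j)!}\,.
\end{equation}
Both sides are polynomials in $a$, so the equality also holds at $a=1/2$.

At this value, (\ref{dim}) shows that the rising factorials contain $n$ factors in all, each of which is half an odd integer. The exponent of $2$ in $r!$ is $r-s(r)$, and we have $s(2r)=s(r)$ and $s(2r+1)=s(r)+1$. The exponent of $2$ in the non-zero rational number (\ref{chi}) is therefore
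\begin{equation}
-n+\sum_{j=1}^l\big[-(2m+4j-5)+s(j+m-2)+s(j)\big]\ =\ -2n+\sigma_N\,.
\end{equation}
Here we used $2m+4j-5=d_j-1$. Condition (\ref{integ}) now requires $\lfloor k/2\rfloor\ge n-\sigma_N$, which gives the lower bound in (\ref{bounds}).

\subsection{The Upper Bound}

The upper bound follows from a standard general-position argument. Put $r=N^2-1$. The irreducible pairs of traceless Hermitian matrices form an open subset of $\mathbb R^{2r}$ on which $PU(N)$ acts freely. The quotient ${\cal Q}$ is a manifold of dimension $r$.

Consider the words of length at most $N^2$ in the traceless parts of $\A$ and $\B$. By Burnside's theorem an irreducible pair generates all complex matrices. The span of the words grows strictly with the allowed length until it stabilizes, so these words already span. For each such word $w$, take the traceless parts of $w+w^\dagger$ and $i(w-w^\dagger)$, and let ${\cal F}$ be the real vector space of covariants that they span. Evaluation at any irreducible pair maps ${\cal F}$ onto the traceless Hermitian matrices.

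The real $r\times2r$ matrices of rank less than $r$ form a finite union of manifolds of codimension at least $r+1$. The same therefore holds for the set of points of ${\cal F}^{2r}\times{\cal Q}$ at which the $2r$ covariants fail to span. This set has dimension less than $\dim{\cal F}^{2r}$, so its projection to ${\cal F}^{2r}$ has measure zero. Any choice outside the projection, together with ${\bf 1}$, gives $2N^2-1$ polynomial covariants that span at every irreducible pair. This proves (\ref{bounds}).

\section{Conclusions}

CP violation in the Yukawa sector is not needed for a non-degenerate flavour geometry. The basis (\ref{basis}) replaces the condition $\J\neq0$ of~\cite{EHLP} by the absence of a common eigenvector of $\h_u^\dagger\h_u$ and $\h_d^\dagger\h_d$, and this condition cannot be weakened. Real and complex couplings, at tree level or after threshold corrections, can be treated with the same nine polynomials. Their degree is higher than that of (\ref{old}), reaching $14$ in $\A$ and $\B$. The coefficients are regular at all irreducible couplings, but we do not claim that they are of order one for hierarchical couplings.

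Three is the largest number of generations for which a universal basis exists. For $N\ge4$, every continuous covariant basis degenerates at some couplings that have no residual symmetry, and at large $N$ a spanning set must be overcomplete by a factor approaching two. The exact value of $\nu(N)$ for $N\ge4$ remains open.

\appendix
\section{Polynomial Identities for Two $3\times3$ Matrices}

We derive (\ref{id1})--(\ref{id3}) by replacing $\Z$ and $\Z^\dagger$ with independent complex matrices $\X$ and $\Y$.\footnote{For Hermitian $\X$ and $\Y$, identity (\ref{A1}) is closely related to the known role of the Jarlskog invariant as a Jacobian for the squared moduli of a unitary matrix; see~\cite{DZ}.} Define
\begin{equation}
(\K_0,\K_1,\K_2,\K_3)=\big([\X,\Y],\,[\X^2,\Y],\,[\X,\Y^2],\,[\X^2,\Y^2]\big)
\end{equation}
and ${\bf S}=\{\K_1,\K_2\}-\{\K_0,\K_3\}$. For $\X=\Z$ and $\Y=\Z^\dagger$, Eq.~(\ref{KC}) gives ${\bf S}=8\bG$ and $\det\K_0=-8\J$. The identities below are polynomial and covariant under similarity transformations. It therefore suffices to prove them for generic $\X={\rm diag}(x_1,x_2,x_3)$ and generic $\Y$. Every sign $\pm$ is independent of the matrix entries.

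\subsection{Matrix elements}

For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, set
\begin{gather}
\xi_i=x_j-x_k\,,\qquad\eta_i=x_j^2-x_k^2\,,\qquad u_i=Y_{jk}\,,\qquad v_i=Y_{kj}\,,\nonumber\\
u_i'=(\Y^2)_{jk}=v_jv_k+(\Tr\Y-Y_{ii})\,u_i\,,\label{up}\\
v_i'=(\Y^2)_{kj}=u_ju_k+(\Tr\Y-Y_{ii})\,v_i\,.\nonumber
\end{gather}
With $\delta=\xi_1\xi_2\xi_3$ and $\tau=u_1u_2u_3-v_1v_2v_3$, we have
\begin{equation}\label{br}
\xi_j\eta_k-\xi_k\eta_j=\delta\,,\qquad u_iv_i'-u_i'v_i=\tau\,,\qquad\det\K_0=\delta\tau\,.
\end{equation}
The $\K_a$ have zero diagonal. Their $(j,k)$ entries form a four-vector $\alpha_i$, and their $(k,j)$ entries form a four-vector $-\beta_i$, where
\begin{equation}
\alpha_i=(u_i,u_i')\otimes(\xi_i,\eta_i)\,,\qquad\beta_i=(v_i,v_i')\otimes(\xi_i,\eta_i)\,.
\end{equation}
Multiplying out and using (\ref{br}), we find
\begin{equation}\label{Sent}
S_{ii}=0\,,\qquad S_{jk}=-\delta\,(v_jv_k'-v_kv_j')\,,\qquad S_{kj}=-\delta\,(u_ju_k'-u_ku_j')\,.
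\end{equation}
For two-vectors, write $\langle ab\rangle=a_1b_2-a_2b_1$. Choosing $f$ as the first basis vector shows that
\begin{equation}\label{four}
\det(a\otimes f,\ b\otimes f,\ c\otimes g,\ d\otimes h)=\pm\langle ab\rangle\langle cd\rangle\langle fg\rangle\langle fh\rangle\,.
\end{equation}

\subsection{The three identities}

Let ${\cal P}=({\bf 1},\X,\X^2,\Y,\Y^2)$, and let $\gamma$ be its Gram determinant for the bilinear trace form. Let ${\cal K}=(\K_0,\dots,\K_3)$, and let ${\cal U}=(E_{23},E_{32},E_{31},E_{13})$, where the $E_{ij}$ are matrix units. Since ${\cal K}$ is orthogonal to ${\cal P}$, the matrix of trace pairings between $({\cal P},{\cal K})$ and $({\cal P},{\cal U})$ is block triangular. Thus, by (\ref{br}) and (\ref{four}),
\begin{equation}
\det({\cal P},{\cal K})\,\det({\cal P},{\cal U})=\pm\gamma\det(\alpha_1,\beta_1,\alpha_2,\beta_2)=\pm\gamma\,\delta^2\tau^2\,.
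\end{equation}
In $\det({\cal P},{\cal U})$, the diagonal entries of ${\bf 1},\X,\X^2$ give a Vandermonde factor $\pm\delta$. The $(1,2)$ and $(2,1)$ entries of $\Y,\Y^2$ give the remaining factor $\pm\tau$. Hence
\begin{equation}\label{A1}
\det({\cal P},{\cal K})=\pm\gamma\,\det\K_0\,.
\end{equation}

Next, let $\omega_a=(-1)^a\,\Tr(\K_b[\K_c,\K_d])$, where $b<c<d$ are the indices other than $a$. For three matrices with zero diagonal, this trace is the determinant of their $(2,3),(3,1),(1,2)$ entries minus the determinant of their $(3,2),(1,3),(2,1)$ entries. Laplace expansion and (\ref{four}) give
\begin{align}
\sum_a\omega_a(\K_a)_{23}&=\det(\alpha_1,\alpha_1,\alpha_2,\alpha_3)+\det(\alpha_1,\beta_1,\beta_2,\beta_3)\nonumber\\
&=\pm\,\delta^2\tau\,(v_2v_3'-v_3v_2')\,.
\end{align}
By (\ref{Sent}), this is the $(2,3)$ entry of
\begin{equation}\label{A2}
\sum_a\omega_a\K_a=\pm(\det\K_0)\,{\bf S}\,.
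\end{equation}
The other off-diagonal entries follow, with the same sign, on conjugating by permutation matrices. The diagonal entries vanish on both sides.

Finally, (\ref{up}) gives
\begin{equation}
u_i(u_ju_k'-u_ku_j')=u_iv_i\,(u_jv_j-u_kv_k)+u_1u_2u_3\,(Y_{jj}-Y_{kk})\,,
\end{equation}
and likewise with $u\leftrightarrow v$. The first term on the right is unchanged by this exchange. Hence
\begin{align}
\Tr({\bf S}\K_0)&=\delta\sum_i\xi_i\big[v_i(v_jv_k'-v_kv_j')-u_i(u_ju_k'-u_ku_j')\big]\nonumber\\
&=-\delta\tau\sum_i(x_j-x_k)(Y_{jj}-Y_{kk})\nonumber\\
&=-\det\K_0\,\big(3\,\Tr\X\Y-\Tr\X\;\Tr\Y\big)\,.
\end{align}
Setting $\X=\Z$ and $\Y=\Z^\dagger$ gives (\ref{id3}).

\subsection{Normalization}

For $\X=\Z$ and $\Y=\Z^\dagger$, the lists ${\cal P}$ and ${\cal K}$ are related to the $\bP_I$ and the $\bC_a$ by constant invertible linear maps. The left-hand sides of (\ref{A1}) and (\ref{A2}) are alternating multilinear expressions in these lists. Also, $\Tr(\bC_b[\bC_c,\bC_d])=2i\,{\rm Im}\,\Tr(\bC_b\bC_c\bC_d)$. Equations (\ref{id1}) and (\ref{id2}) therefore hold up to one numerical constant each.

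To fix the constants, take $\Z=\sqrt p\,E_{12}+\sqrt q\,E_{23}$ with $p,q>0$ and $p\ne q$. Then
\begin{gather}
\bC_0=\tfrac12\,{\rm diag}(-p,\,p-q,\,q)\,,\qquad\bC_3=\tfrac12\,pq\;{\rm diag}(-1,0,1)\,,\nonumber\\
\bC_1-i\bC_2=\tfrac12\sqrt{pq}\,\big(\sqrt p\,E_{32}-\sqrt q\,E_{21}\big)\,.
\end{gather}
It follows that
\begin{gather}
\J=\tfrac18\,pq(q-p)\,,\qquad\Gamma=\tfrac3{16}\,p^2q^2(p+q)^2\,,\nonumber\\
\bG=\tfrac18\,pq\;{\rm diag}(q-2p,\,p+q,\,p-2q)\,,\qquad t_1=t_2=0\,,\\
t_0=-\tfrac1{32}\,p^2q^2(p+q)\,,\qquad t_3=\tfrac1{32}\,pq\,(4pq-p^2-q^2)\,.\nonumber
\end{gather}
These values satisfy (\ref{id2}) as written. They also give
\begin{equation}
\det\big(\Tr\bC_a\bC_b\big)=\tfrac3{1024}\,p^4q^4(p^2-q^2)^2=\J^2\,\Gamma\,.
\end{equation}
By (\ref{orth}), the square of the left-hand side of (\ref{id1}) is then $\J^2\Gamma^2$. This fixes the constant in (\ref{id1}) up to the choice of orientation.

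\begin{thebibliography}{99}
\bibitem{MFV} R.~S.~Chivukula and H.~Georgi, Phys.\ Lett.\ B {\bf 188} (1987) 99; G.~D'Ambrosio, G.~F.~Giudice, G.~Isidori and A.~Strumia, Nucl.\ Phys.\ B {\bf 645} (2002) 155.
\bibitem{EHLP} J.~Ellis, R.~N.~Hodgkinson, J.~S.~Lee and A.~Pilaftsis, {\it Flavour Geometry and Effective Yukawa Couplings in the MSSM}, arXiv:0911.3611.
\bibitem{Jarlskog} C.~Jarlskog, Phys.\ Rev.\ Lett.\ {\bf 55} (1985) 1039.
\bibitem{AS} H.~Aslaksen and A.~B.~Sletsj{\o}e, Linear Algebra Appl.\ {\bf 430} (2009) 1; A.~Capel and Y.~Jia, arXiv:2101.07159.
\bibitem{CNS} G.~Colangelo, E.~Nikolidakis and C.~Smith, Eur.\ Phys.\ J.\ C {\bf 59} (2009) 75.
\bibitem{MS} L.~Mercolli and C.~Smith, arXiv:0902.1949, Eqs.~(14) and (17).
\bibitem{Grinstein} B.~Grinstein, X.~Lu, L.~Merlo and P.~Qu\'{\i}lez, arXiv:2312.13349; B.~Grinstein, X.~Lu, C.~Mir\'o and P.~Qu\'{\i}lez, arXiv:2412.16285.
\bibitem{BGGR} Q.~Bonnefoy, E.~Gendy, C.~Grojean and J.~T.~Ruderman, arXiv:2112.03889 and arXiv:2302.07288.
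\bibitem{GMS} E.~Griesenauer, P.~S.~Muhly and B.~Solel, arXiv:1510.09189.
\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, Bull.\ Soc.\ Math.\ France {\bf 87} (1959) 383; K.~H.~Mayer, Topology {\bf 4} (1965) 295.
\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry} (Princeton University Press, 1989), Chapter~III and Appendix~D.
\bibitem{Morris} D.~Zeilberger, Electron.\ Trans.\ Numer.\ Anal.\ {\bf 9} (1999) 147. We use the statement in A.~H.~Morales and W.~Shi, arXiv:2102.05825, Theorem~1.2, with the order of the variables reversed.
\bibitem{DZ} C.~Dunkl and K.~\.Zyczkowski, J.\ Math.\ Phys.\ {\bf 50} (2009) 123521.
\end{thebibliography}

\end{document}
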